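\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}
\newcommand{\ac}{^{\mathrm{ac}}}
\newcommand{\jc}[1]{^{#1\text{-}\mathrm{jc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}

\title{Arc closures in every characteristic\\ and the local isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
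We compute the arc closure of de Fernex, Ein, and Ishii for every proper ideal of every local $k$-algebra, with no hypothesis on the characteristic, the residue field, or finiteness. The answer is given by K\"ahler differentials in characteristic zero and by the relative Frobenius in characteristic $p$. It follows that the arc closure is trivial on all Noetherian local $k$-algebras with residue field $L$ if and only if $\Char k=p>0$ and $k(L^{p^e})$ is separable over $k$ for some $e$. This extends Mallory's triviality theorem to its exact range in positive characteristic, and shows that it is false in characteristic zero.
\end{abstract}

\section{Introduction}

Fix a field $k$. The $\ell$-jets of a $k$-scheme $X$ centered at a point $x$ form a scheme $J_\ell(X)_x$, and the arcs centered at $x$ form a scheme $J_\infty(X)_x$. These are often far from reduced, and one may hope that with their scheme structure they remember the germ $(X,x)$. De Fernex, Ein, and Ishii \cite{DEI} studied two versions of this hope, which they attribute to Hauser:

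\begin{quest}[local isomorphism problem]
Suppose that a morphism of germs $(X,x)\to(Y,y)$ induces isomorphisms $J_\ell(X)_x\to J_\ell(Y)_y$ for all $\ell\le\infty$. Must it be an isomorphism?
\end{quest}

\begin{quest}[embedded local isomorphism problem]
Is this so at least for closed embeddings?
\end{quest}

To each ideal $\fa$ of a local $k$-algebra $(R,\m,L)$ they attach the jet closures $\fa\jc\ell$ and their intersection, the arc closure $\fa\ac$. The second question has a positive answer for all closed embeddings into $\Spec R$ exactly when $(0)\ac=(0)$; one then says that $\Spec R$ has the embedded local isomorphism property. They establish this property for graded rings, and for reduced rings and hypersurfaces essentially of finite type. They also give a non-Noetherian counterexample, and ask whether $\fa\ac=\fa$ whenever $R$ is Noetherian \cite[Theorem~5.8, Proposition~5.4, Problem~5.6]{DEI}. Jet closures of homogeneous ideals were later computed by Chen and Zuo \cite{CZ}.

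The most general statement that we know of is Mallory's \cite[Theorem~5.1]{Mal}, which asserts that $\fa\ac=\fa$ if $R$ is Noetherian and $L$ is separable over $k$. In characteristic zero this is incorrect. The polynomial $f=x^5+x^2y^2+y^5$ is not in the ideal $(f_x,f_y)$ of $k[[x,y]]$, but by the chain rule it is in the arc closure of that ideal (Example~\ref{milnor}). The faulty step in \cite{Mal} is used in all characteristics (Remark~\ref{gap}), so the positive characteristic case needs a new proof as well.

Here we find the exact range in which the arc closure is trivial:

\begin{thm}\label{main}
For a field extension $k\subset L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\fa\ac=\fa$ for every proper ideal $\fa$ of every Noetherian local $k$-algebra with residue field $L$.
\item[(b)] $(0)\ac=(0)$ in every Artinian local $k$-algebra with residue field $L$.
\item[(c)] $\Char k=p>0$, and $k(L^q)$ is separable over $k$ for some $q=p^e$, $e\ge0$.
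\end{enumerate}
\end{thm}

In characteristic $p$, condition (c) holds for all separable extensions and for all finitely generated ones. Theorem~\ref{main} comes from two formulas which together give the arc closure in all cases. In neither of them is $R$ assumed to be Noetherian. We write $k[R^q]$ for the $k$-subalgebra of $R$ generated by the $q$-th powers.

\begin{thm}\label{charp}
Let $\Char k=p>0$, and let $\fa$ be a proper ideal of a local $k$-algebra $(R,\m,L)$. Then
\[
\fa\ac=\bigcap_{q=p^e}\bigl(\fa+\m^q+(\m\cap k[R^q])R\bigr).
\]
If $k(L^q)$ is separable over $k$ for a given $q=p^e$, then for all $n\ge1$
\[
\fa\jc\ell\subset\fa+\m^{n+1}\qquad\text{whenever }\ell\ge p^{qn-1},
\]
and consequently $\fa\ac=\bigcap_n(\fa+\m^n)$.
\end{thm}

\begin{thm}\label{charzero}
Let $\Char k=0$, and let $\fa$ be a proper ideal of a local $k$-algebra $(R,\m,L)$. Define ideals
\[
\fh_0=\m,\qquad \fh_{i+1}=\{f\in\fh_i: df\in\fh_i\,\Omega_{R/k}+R\,d\fa\}.
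\]
Then $\fa\ac=\bigcap_i\fh_i$. More precisely, $\fh_i\subset\fa\jc i$ for all $i$, and $\fa\jc\ell\subset\fh_i$ whenever $\ell\ge2^{2^i-1}-1$.
\end{thm}

\begin{cor}\label{geometric}
\begin{enumerate}
\item[(a)] In characteristic $p$, a $k$-scheme of finite type has the embedded local isomorphism property at every point.
\item[(b)] In characteristic zero, the spectrum of an Artinian local $k$-algebra $R$ has this property if and only if no ideal $0\ne\fb\subset\m$ satisfies $d\fb\subset\fb\,\Omega_{R/k}$.
\item[(c)] The critical scheme of an isolated complex hypersurface singularity has this property if and only if the singularity is quasi-homogeneous.
\end{enumerate}
\end{cor}

In characteristic $p$ we also obtain an effective answer to the non-embedded problem (Corollary~\ref{nonembedded}).

In both formulas it is easy to see that the right side lies in $\fa\ac$. For the converse we must show that certain functions on the scheme of local arcs are nonzero. We do this by writing down linear functionals on its coordinate ring. Such a functional is a sequence of polynomials in more and more variables, compatible along diagonals. In characteristic $p$ we use products of $\F_p$-linear forms, and these detect everything that differential operators detect. In characteristic zero we use a recursively defined polynomial that lets an arc imitate a chain of first-order infinitesimal steps. We then identify the functions vanishing on all such chains by a freeness argument for modules with connection.

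Section~\ref{arcs} gives a presentation of the ring of local arcs. Section~\ref{closures} recalls the closure operations, proves the easy inclusions, and gives the counterexamples. The functionals are constructed in Section~\ref{functionals}, and the theorems are proved in Section~\ref{proofs}. Section~\ref{questions} lists some questions that remain.

\section{Arc and jet schemes}\label{arcs}

Throughout, $(R,\m,L)$ is a local $k$-algebra, $\bar f\in L$ is the residue of $f\in R$, and $\Omega=\Omega_{R/k}$. In characteristic $p$, the letter $q$ denotes a power of $p$.

For $\ell\le\infty$, the $\ell$-jet scheme of $\Spec R$ is the spectrum of the Hasse--Schmidt algebra $R_\ell$ (see \cite{Voj}). This is generated over $k$ by symbols $D_if$, for $f\in R$ and $0\le i<\ell+1$. The relations say that $f\mapsto\sum_iD_if\,t^i$ is a $k$-algebra map to $R_\ell[[t]]/(t^{\ell+1})$, where $t^\infty=0$. They are homogeneous if $D_if$ is given degree $i$. Hence $R_\ell$ is graded, its degree zero part is $R$, and $R_\ell\to R_\infty$ is bijective in degrees at most $\ell$.

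The local $\ell$-jets at the closed point form the scheme $\Spec R_\ell/\m R_\ell$. We put
\[
A=R_\infty/\m R_\infty,\qquad \lambda\colon R\to A[[t]],\quad \lambda(f)=\sum_{i\ge0}D_if\,t^i.
\]
Thus $A$ is a graded $L$-algebra which agrees with $R_\ell/\m R_\ell$ in degrees at most $\ell$, and $\lambda(f)$ has constant term $\bar f$.

To avoid choosing a coefficient field, we work with
\[
S=L\otimes_kR,\qquad \n=\ker(S\to L,\ c\otimes f\mapsto c\bar f).
\]
Note that $S=L\oplus\n$, and that $1\otimes f\in\n$ for $f\in\m$.

\begin{lem}\label{presentation}
As a commutative $L$-algebra, $A$ is generated by symbols $g^{(i)}$ for $g\in\n$ and $i\ge1$, subject to $L$-linearity in $g$ and to the relations
\begin{equation}\label{leibniz}
(gh)^{(i)}=\sum_{0<j<i}g^{(j)}h^{(i-j)}.
\end{equation}
For $f\in\m$ we have $\lambda(f)=\sum_{i\ge1}(1\otimes f)^{(i)}t^i$.
\end{lem}

\begin{proof}
Let $T$ be an $L$-algebra. An $L$-algebra map $A\to T$ is the same as a $k$-algebra map $R\to T[[t]]$ that reduces modulo $t$ to $R\to L\to T$. This is the same as an $L$-algebra map $S\to T[[t]]$ carrying $\n$ into $(t)$, that is, an $L$-linear multiplicative map $\n\to tT[[t]]$. The algebra with the stated presentation represents the same functor.
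\end{proof}

In particular, the degree one part of $A$ is $\n/\n^2\cong L\otimes_R\Omega$.

\section{Arc and jet closures}\label{closures}

\begin{dfn}[{\cite[Definition~3.1, Lemmas~3.2 and~3.3]{DEI}}]
The $\ell$-jet closure and the arc closure of the zero ideal are
\[
(0)\jc\ell=\lambda^{-1}\bigl(t^{\ell+1}A[[t]]\bigr),\qquad (0)\ac=\ker\lambda=\bigcap_\ell(0)\jc\ell.
\]
For a proper ideal $\fa$, the closures $\fa\jc\ell$ and $\fa\ac$ are the preimages of the corresponding closures of zero in $R/\fa$.
\end{dfn}

We have $\m^{\ell+1}\subset(0)\jc\ell\subset\m$. Since $A$ and $\lambda$ are functorial, a local homomorphism of $k$-algebras carries $(0)\jc\ell$ into $(0)\jc\ell$. By \cite[Proposition~5.1]{DEI}, $\Spec R$ has the embedded local isomorphism property if and only if $(0)\ac=(0)$.

The ideals in Theorems~\ref{charp} and~\ref{charzero} are also preimages of their counterparts in $R/\fa$. For the first theorem this holds because $\m\cap k[R^q]$ maps onto its counterpart. For the second it holds because $\fa\subset\fh_i$ for all $i$, by induction, and $\Omega_{(R/\fa)/k}=\Omega/(\fa\Omega+R\,d\fa)$. \emph{We therefore take $\fa=(0)$ from now on.}

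For an ideal $I\subset R$, put
\[
I'=\{f\in I: df\in I\Omega\}.
\]
This is the kernel of the $R$-linear map $I\to\Omega/I\Omega$ induced by $d$, so it is an ideal, and $I^2\subset I'\subset I$. (For smooth germs it is the primitive ideal of \cite{Pel}.) With this notation $\fh_{i+1}=\fh_i'$, and by induction $\m^{i+1}\subset\fh_i$. In characteristic $p$ we abbreviate
\[
\m_k^{[q]}=(\m\cap k[R^q])R.
\]

\begin{lem}\label{easy}
\begin{enumerate}
\item[(a)] If $\Char k=0$, then $\fh_i\subset(0)\jc i$.
\item[(b)] If $\Char k=p$, then $\m^q+\m_k^{[q]}\subset(0)\jc{(q-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The case $i=0$ is clear. Let $f\in\fh_{i+1}$, and write $df=\sum h_j\,dg_j$ with $h_j\in\fh_i$. The map $\partial_t\circ\lambda$ is a $k$-derivation of $R$ into $A[[t]]$, viewed as an $R$-module through $\lambda$. Hence $\partial_t\lambda(f)=\sum\lambda(h_j)\,\partial_t\lambda(g_j)$, which is divisible by $t^{i+1}$ by induction. As $\lambda(f)$ has no constant term and $\Char k=0$, it is divisible by $t^{i+2}$.

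(b) We have $\lambda(k[R^q])\subset A[[t^q]]$, and elements of $\lambda(\m)$ have no constant term.
\end{proof}

\begin{exa}\label{milnor}
Let $k\subset L$ be any extension of fields of characteristic zero, and put
\[
f=x^5+x^2y^2+y^5,\qquad R=L[[x,y]]/(f_x,f_y).
\]
Here $f_x=x(5x^3+2y^2)$ and $f_y=y(5y^3+2x^2)$, so $R$ is a complete intersection of length $1+3+3+4=11$. By the chain rule $\partial_t\lambda(f)=0$, and so $f\in(0)\ac$.

On the other hand $f\ne0$ in $R$. To see this, consider the linear form
\[
\varphi\Bigl(\sum g_{ab}x^ay^b\Bigr)=2g_{50}+2g_{05}-5g_{22}.
\]
The only monomial multiples of $f_x$ or $f_y$ involving $x^5$, $y^5$ or $x^2y^2$ are $xf_x=5x^5+2x^2y^2$ and $yf_y=5y^5+2x^2y^2$, and $\varphi$ kills both. So $\varphi$ kills the ideal $(f_x,f_y)$, whereas $\varphi(f)=-1$.
\end{exa}

That $df=0$ in a Milnor algebra is well known; see \cite{Lop,Zha} for recent work on such differential constants. Example~\ref{milnor} only points out the consequence for arcs.

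\begin{rem}\label{gap}
Example~\ref{milnor} contradicts \cite[Theorem~5.1]{Mal}. The error is in the comparison lemma \cite[Lemma~4.3]{Mal}. Write $\bar A$ for the analogue of $A$ for a quotient $R/I$. The proof of that lemma appeals to the universal property of the arc algebra to get a map $\bar A[[t]]\to R/I\otimes_RA[[t]]$. But the target is $A[[t]]/\lambda(I)A[[t]]$, which is not given as a power series ring in $t$, so the universal property does not apply. The natural map goes in the opposite direction. We use no results from \cite{Mal}.
\end{rem}

\begin{exa}
Let $k=\F_p(s)$, let $L$ be its perfect closure, and make $R=L[[x]]$ a $k$-algebra by $s\mapsto s+x$. Then $x=(s+x)-(s^{1/q})^q$ lies in $\m\cap k[R^q]$ for all $q$. So $(0)\ac=\m$ by Lemma~\ref{easy}(b), although $R$ is a discrete valuation ring.
\end{exa}

\section{Functionals on the ring of local arcs}\label{functionals}

Describing the dual of an arc algebra by symmetric polynomials is a method that goes back to Feigin and Stoyanovsky \cite{FS}; see also \cite[\S2]{DFMM}. We need the following form of it.

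\begin{lem}\label{dual}
Let $V$ be an $L$-vector space. For $r\ge1$, let $\Phi_r\colon\n^{\times r}\to V[t_1,\dots,t_r]$ be an $L$-multilinear map, written $\Phi_r(g_1,\dots,g_r;t_1,\dots,t_r)$. Assume that:
\begin{enumerate}
\item[(i)] $\Phi_r$ is invariant under simultaneous permutations of the $g_a$ and the $t_a$;
\item[(ii)] the values of $\Phi_r$ are divisible by $t_1\cdots t_r$;
\item[(iii)] $\Phi_{r+1}(g,h,g_2,\dots,g_r;t,t,t_2,\dots,t_r)=\Phi_r(gh,g_2,\dots,g_r;t,t_2,\dots,t_r)$ for all $r\ge1$.
\end{enumerate}
Then $\Phi_1(1\otimes f;t)$ is divisible by $t^{\ell+1}$ for every $f\in(0)\jc\ell$.
\end{lem}

\begin{proof}
Send $1$ to $0$, and send $g_1^{(i_1)}\cdots g_r^{(i_r)}$ to the coefficient of $t_1^{i_1}\cdots t_r^{i_r}$ in $\Phi_r(g_1,\dots,g_r)$. By multilinearity and (i), this defines a linear map on the symmetric algebra of $\bigoplus_{i\ge1}\n^{(i)}$. Compare the coefficients of $t^it_2^{i_2}\cdots t_r^{i_r}$ in (iii), using (ii). We find that the map kills the product of the relation \eqref{leibniz} with $g_2^{(i_2)}\cdots g_r^{(i_r)}$. By Lemma~\ref{presentation} it therefore descends to $A$. Applied to the coefficients of $\lambda(f)$, it gives the coefficients of $\Phi_1(1\otimes f;t)$.
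\end{proof}

Our first system of polynomials is a variant of the top Dickson invariant \cite{Dic}.

\begin{prop}\label{dickson}
Let $\Char k=p$, $n\ge1$ and $\ell\ge p^{n-1}$. If $f\in(0)\jc\ell$, then $1\otimes f\in\n^{n+1}$.
\end{prop}

\begin{proof}
Put
\[
c_r(t_1,\dots,t_r)=\prod_{\substack{v\in\F_p^r\\ v_1+\dots+v_r=1}}(v_1t_1+\dots+v_rt_r).
\]
This polynomial is symmetric and divisible by $t_1\cdots t_r$, and $c_1=t_1$. Adding the first two coordinates is a $p$-to-one map from the index set of $c_{r+1}$ onto that of $c_r$. Therefore
\begin{equation}\label{frob}
c_{r+1}(t,t,t_2,\dots,t_r)=c_r(t,t_2,\dots,t_r)^p.
\end{equation}
Take $V=\n/\n^{n+1}$. Let $\Phi_r=0$ for $r>n$, and for $r\le n$ let
\[
\Phi_r(g_1,\dots,g_r;t_1,\dots,t_r)=g_1\cdots g_r\cdot c_r(t_1,\dots,t_r)^{p^{n-r}}.
\]
Conditions (i) and (ii) are clear. Condition (iii) follows from \eqref{frob} if $r<n$. If $r\ge n$ both sides of (iii) vanish, because $ghg_2\cdots g_r\in\n^{n+1}$. Since $\Phi_1(g;t)=g\,t^{p^{n-1}}$, Lemma~\ref{dual} gives the result.
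\end{proof}

The second system exists in all characteristics. It is built from the following polynomials.

\begin{lem}\label{polynomial}
For each $n\ge1$ there is a polynomial $F_n\in\mathbb Z[u_1,\dots,u_n]$ of total degree at most $2^n-1$ such that:
\begin{enumerate}
\item[(a)] $F_n$ is divisible by $u_1\cdots u_n$, and $F_n(1,\dots,1)=1$;
\item[(b)] for $i<j$, substituting $u_j$ for $u_i$ in $F_n$ has the same effect as substituting $1$ for $u_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The Laurent polynomial $Q(u,v)=u+u(1-u)/v$ satisfies $Q(0,v)=0$ and $Q(1,v)=Q(v,v)=1$. Put $F_1=u_1$ and
\[
F_n=u_n^{2^{n-1}}F_{n-1}\bigl(Q(u_1,u_n),\dots,Q(u_{n-1},u_n)\bigr).
\]
Each monomial of $Q$ has total degree at most $1$ and at worst a simple pole along $v=0$. Since $\deg F_{n-1}\le2^{n-1}-1$, it follows that $F_n$ is a polynomial divisible by $u_n$, of degree at most $2^n-1$. The rest of (a) follows by induction, as does (b) for $j<n$. For $j=n$, both substitutions turn $Q(u_i,u_n)$ into $1$ and leave everything else unchanged.
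\end{proof}

For an $R$-module $M$, let $P(M)$ be its module of first-order principal parts. Explicitly,
\[
P(M)=M\oplus(M\otimes_R\Omega),\qquad f\cdot(m,\omega)=(fm,\ f\omega+m\otimes df).
\]
This is a functor on $R$-modules that commutes with direct sums, and the first projection $\pi\colon P(M)\to M$ is $R$-linear and natural. Define
\[
M_0=L,\qquad M_n=P(M_{n-1}).
\]
These are the modules of nonholonomic jets, in the sense of Ehresmann, at the closed point.

If $M$ is an $R$-algebra with structure map $\xi$, then $P(M)$ is a ring containing $M$ as a subring and $M\otimes_R\Omega$ as a square-zero ideal. Its $R$-module structure comes from the ring map $f\mapsto(\xi(f),1\otimes df)$. So we have a chain of rings $L=M_0\subset M_1\subset\cdots$, and each $M_j$ has its own structure map $\xi_j\colon R\to M_j$. The $\xi_j$ agree on $k$, and the projections $\pi$ send $1$ to $1$. One may think of $\xi_0,\xi_1,\xi_2,\dots$ as a chain of points of $\Spec R$, starting at the closed point, each a first-order neighbor of the previous one.

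\begin{prop}\label{chains}
If $n\ge1$ and $\ell\ge2^n-1$, then $(0)\jc\ell\subset\ker\xi_n$.
\end{prop}

\begin{proof}
Extend $\xi_0,\dots,\xi_n$ to $L$-algebra maps $S\to M_n$, and put $\delta_j=\xi_j-\xi_{j-1}$. The values of $\delta_j$ lie in a square-zero ideal of $M_j$, and $\xi_0$ kills $\n$. So for $g,h\in\n$ we have $\xi_j(g)=\sum_{i\le j}\delta_i(g)$ and
\begin{equation}\label{steps}
\delta_j(g)\delta_j(h)=0,\qquad
\delta_j(gh)=\sum_{i<j}\bigl(\delta_i(g)\delta_j(h)+\delta_j(g)\delta_i(h)\bigr).
\end{equation}
For an injection $\sigma\colon\{1,\dots,r\}\to\{1,\dots,n\}$, let $F^\sigma(t_1,\dots,t_r)$ be obtained from $F_n$ by setting $u_{\sigma(a)}=t_a$ for each $a$, and setting the other variables equal to $1$. Take $V=M_n$ and
\[
\Phi_r(g_1,\dots,g_r;t_1,\dots,t_r)=\sum_\sigma\delta_{\sigma(1)}(g_1)\cdots\delta_{\sigma(r)}(g_r)\,F^\sigma(t_1,\dots,t_r).
\]
Conditions (i) and (ii) of Lemma~\ref{dual} are clear.

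To check (iii), fix the indices assigned to $g_2,\dots,g_r$. Let $J$ be the set of these indices, and let $\Pi$ be the product of the corresponding factors $\delta(g_a)$. For $j\notin J$, let $G_j$ be obtained from $F_n$ by giving the variables indexed by $J$ their values $t_2,\dots,t_r$, setting $u_j=t$, and setting the remaining variables equal to $1$. On the left side of (iii), the elements $g$ and $h$ are assigned two indices $i<j$ outside $J$, in either order. By Lemma~\ref{polynomial}(b), the polynomial that occurs is $G_j$. So the terms in question add up to
\[
\Pi\sum_{j\notin J}G_j\sum_{i<j,\ i\notin J}\bigl(\delta_i(g)\delta_j(h)+\delta_j(g)\delta_i(h)\bigr).
\]
For $i\in J$, the first identity in \eqref{steps} gives $\Pi\,\delta_i(g)=\Pi\,\delta_i(h)=0$, so we may drop the restriction $i\notin J$. By the second identity the sum is then $\Pi\sum_{j\notin J}\delta_j(gh)\,G_j$. This is the corresponding part of the right side of (iii).

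Now let $f\in(0)\jc\ell$. The polynomial $\Phi_1(1\otimes f;t)$ has degree at most $2^n-1\le\ell$, so it is zero by Lemma~\ref{dual}. Its value at $t=1$ is $\sum_j\delta_j(1\otimes f)=\xi_n(f)$.
\end{proof}

\section{The main results}\label{proofs}

We use three standard facts on field extensions in characteristic $p$, all from \cite[\S26]{Mat}.
\begin{itemize}
\item If $K^p\subset K'\subset K$, then $K$ has a $p$-basis $B$ over $K'$. This means that the monomials in $B$ with all exponents less than $p$ form a $K'$-basis of $K$. The elements $db$, for $b\in B$, then form a basis of $\Omega_{K/K'}$.
\item $K$ is separable over $k$ if and only if $K^p$ and $k$ are linearly disjoint over $k^p$ (Mac Lane's criterion).
\item If $K$ is separable over $k$, then $k$-algebra maps out of $K$ lift along surjections with nilpotent kernel.
\end{itemize}
Note also that the ring $k[L^q]$ is the field $k(L^q)$, since $c^{-1}=c^{q-1}(c^{-1})^q$.

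\subsection*{Positive characteristic}

To use Proposition~\ref{dickson} we must compare the powers of $\n$ with those of $\m$.

\begin{lem}\label{descent}
Let $\Char k=p$. Suppose that $R$ contains a field $K\supset k$ whose image in $L$ contains $L^q$. If $f\in R$ and $1\otimes f\in\n^{qn+1}$, then $f\in\m^{n+1}$.
\end{lem}

\begin{proof}
Write $q=p^e$, and identify $K$ with its image in $L$. For $0\le i\le e$ put
\[
K_i=K(L^{p^i}),\qquad S_i=K_i\otimes_KR,\qquad \n_i=\ker(S_i\to L).
\]
Then $R=S_e\subset\dots\subset S_0=L\otimes_KR$ and $\n_e=\m$. The map $S\to S_0$ carries $\n$ into $\n_0$. So it suffices to prove that
\[
\n_i^{pN+1}\cap S_{i+1}\subset\n_{i+1}^{N+1}\qquad\text{for all }N\ge0\text{ and }0\le i<e.
\]

Let $B$ be a $p$-basis of $K_i$ over $K_{i+1}$. For $b\in B$, choose a lift $\tilde b\in R$ and put $z_b=b\otimes1-1\otimes\tilde b\in\n_i$. The monomials in the $b\otimes1$ with exponents less than $p$ form a basis of $S_i$ over $S_{i+1}$. By a triangular change of basis, so do the monomials in the $z_b$ with exponents less than $p$. It follows that $\n_i$ is generated by $\n_{i+1}$ and the $z_b$. Moreover
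\[
z_b^p=b^p\otimes1-1\otimes\tilde b^p\in\n_{i+1}.
\]
Let $\rho\colon S_i\to S_{i+1}$ take the coefficient of $1$ in the second basis. It is the identity on $S_{i+1}$.

An element of $\n_i^{pN+1}$ is a sum of terms $sz^\beta$ with $s\in\n_{i+1}^a$ and $a+|\beta|>pN$. Such a term is killed by $\rho$ unless $p$ divides every exponent in $\beta$. In that case the term lies in $\n_{i+1}^{a+|\beta|/p}$, and $a+|\beta|/p>N$. Hence $\rho(\n_i^{pN+1})\subset\n_{i+1}^{N+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
Let $n\ge1$ and $\ell\ge p^{qn-1}$. Proposition~\ref{dickson} and Lemma~\ref{descent} show that $(0)\jc\ell\subset\m^{n+1}$ in any local $k$-algebra containing a field $K$ as in the lemma. We apply this to two quotients of $R$.

The first is $R/\m_k^{[q]}$. The image of $k[R^q]$ in this ring is $k[R^q]/(\m\cap k[R^q])\cong k[L^q]$, which is such a field. Therefore in $R$ we have
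\[
(0)\jc\ell\subset\m^{n+1}+\m_k^{[q]}.
\]
Taking $n=q$ gives $(0)\ac\subset\bigcap_q(\m^q+\m_k^{[q]})$. Lemma~\ref{easy}(b) gives the opposite inclusion.

The second is $R/\m^{n+1}$. If $K=k(L^q)$ is separable over $k$, then the inclusion $K\subset L$ lifts to a $k$-algebra map $K\to R/\m^{n+1}$. Therefore $(0)\jc\ell\subset\m^{n+1}$ in $R$. The last assertion follows, since $\m^{\ell+1}\subset(0)\jc\ell$ for every $\ell$.
\end{proof}

\subsection*{Characteristic zero}

To use Proposition~\ref{chains} we must bound the kernel of $\xi_n$. The idea comes from the classical fact that a coherent module with connection on a smooth variety in characteristic zero is locally free (compare \cite[Proposition~8.8]{Kat}). A connection on $M$ is a section of $P(M)\to M$. The next lemma says that each passage through $P(M)$ makes a map a little closer to free.

\begin{dfn}
Let $I\subset R$ be an ideal. An $R$-linear map $u\colon M\to N$ is \emph{$I$-free} if the induced map $M/IM\to N/IN$ factors through a free $R/I$-module.
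\end{dfn}

If $u$ is $I$-free and $E\to C$ is a surjection of $R/I$-modules, then for every $R$-linear map $\psi\colon N\to C$ the composite $\psi u$ lifts to $E$. We use this lifting property repeatedly.

\begin{lem}\label{free}
If $v\colon\widetilde M\to P(M)$ and $u\colon M\to N$ are $I$-free, then $u\pi v\colon\widetilde M\to N$ is $I'$-free.
\end{lem}

\begin{proof}
Choose a surjection $\beta\colon G\to N$ from a free $R$-module with basis $(e_s)$. We use the same letter for the reductions of $\beta$. Since $u$ is $I$-free, there is a map $\alpha\colon M\to G/IG$ with $\beta\alpha\equiv u$ modulo $IN$. Form the $R$-module
\[
W=\{(y,z)\in P(G/IG)\times N/I'N:\ \beta\pi(y)\equiv z \bmod IN\}.
\]
By naturality of $\pi$, the pair $\psi=(P(\alpha),u\pi)$ is an $R$-linear map $P(M)\to W$.

We define two more maps into $W$. In $P(R/I)=R/I\oplus\Omega/I\Omega$ we have $f\cdot(1,0)=(f,df)$, so the annihilator of $(1,0)$ is exactly $I'$. Hence $e_s\mapsto((e_s,0),\beta(e_s))$ defines an \emph{injective} $R$-linear map
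\[
j\colon G/I'G\to W.
\]
Next, put $E=(G/IG\otimes_R\Omega)\oplus IG/I'G$. This is an $R/I$-module, because $I^2\subset I'$. Define
\[
\iota\colon E\to W,\qquad \iota(\omega,g)=((0,\omega),\beta(g)).
\]
The image of $\iota$ is the kernel of the map $W\to G/IG$, $(y,z)\mapsto\pi(y)$. The composite of $j$ with this map is surjective. So $\iota$ induces a surjection of $R/I$-modules $E\to\operatorname{coker}j$.

Since $v$ is $I$-free, there is a map $\kappa=(\kappa_1,\kappa_2)\colon\widetilde M\to E$ such that $\psi v-\iota\kappa$ takes values in the image of $j$. Since $j$ is injective, $\psi v-\iota\kappa=j\gamma$ for an $R$-linear map $\gamma\colon\widetilde M\to G/I'G$. Comparing second components in $W$ gives
\[
u\pi v\equiv\beta\circ(\gamma+\kappa_2)\pmod{I'N}.
\]
Thus the reduction of $u\pi v$ factors through the free $R/I'$-module $G/I'G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charzero}]
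In view of Lemma~\ref{easy}(a), we need only prove the upper bound on $(0)\jc\ell$, and we may assume that $i\ge1$ there.

Put $n_i=2^i-1$. We claim that the projection $M_{a+n_i}\to M_a$ is $\fh_i$-free for all $a,i\ge0$. For $i=0$ this holds because $R/\fh_0$ is a field. As $n_{i+1}=2n_i+1$, the inductive step is Lemma~\ref{free} applied to
\[
M_{a+2n_i+1}\longrightarrow M_{a+n_i+1}=P(M_{a+n_i})\xrightarrow{\ \pi\ }M_{a+n_i}\longrightarrow M_a.
\]

Taking $a=0$, we see that $M_{n_i}\to L$ lifts to an $R$-linear map $\sigma\colon M_{n_i}\to R/\fh_i$. The element $\sigma(1)$ has residue $1$, so it is a unit. Now let $f\in(0)\jc\ell$ with $\ell\ge2^{n_i}-1$. By Proposition~\ref{chains}, $f\cdot1=\xi_{n_i}(f)=0$ in $M_{n_i}$. Hence $f\sigma(1)=0$, and $f\in\fh_i$.
\end{proof}

For complete rings the result can be stated without the recursion.

\begin{cor}\label{largest}
Let $\Char k=0$. If $R$ is Artinian, then $(0)\ac$ is the largest proper ideal $\fb$ with $d\fb\subset\fb\Omega$. More generally, if $R$ is complete and Noetherian, then $(0)\ac$ is the largest proper ideal $\fb$ with $d\fb\subset(\fb+\m^n)\Omega$ for all $n$.
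\end{cor}

\begin{proof}
Suppose that $\fb$ satisfies the condition and $\fb\subset\fh_i$. Then $d\fb\subset(\fb+\m^{i+1})\Omega\subset\fh_i\Omega$, so $\fb\subset\fh_{i+1}$. By induction $\fb\subset\bigcap\fh_i=(0)\ac$.

Conversely, let $\fb=\bigcap\fh_i$ and fix $n$. By Chevalley's lemma on descending chains of ideals in a complete Noetherian local ring \cite[Exercise~8.7]{Mat}, we have $\fh_i\subset\fb+\m^n$ for some $i$. Then $d\fb\subset d\fh_{i+1}\subset\fh_i\Omega\subset(\fb+\m^n)\Omega$.
\end{proof}

\subsection*{The range of triviality}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{charp} and Krull's intersection theorem show that (c) implies (a), and (a) clearly implies (b). In characteristic zero, (b) fails by Example~\ref{milnor}. It remains to show that (b) fails if $\Char k=p$ and $k(L^q)$ is inseparable over $k$ for every $q$.

Let $U_q\subset L\otimes_k\Omega_{k/\F_p}$ be the $L$-span of the elements
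\begin{equation}\label{generators}
\sum_ja_j^q\otimes dc_j,\qquad\text{where }a_j\in L,\ c_j\in k,\ \text{and }\sum_ja_j^qc_j=0.
\end{equation}
Clearly $U_{pq}\subset U_q$. We claim that $U_{pq}\ne0$ for all $q$.

Let $B$ be a $p$-basis of $k$ over $k^p$. By Mac Lane's criterion for $k(L^q)$, there is a nonzero polynomial $H$ in variables $X_b$, $b\in B$, which has coefficients in $k^p[L^{pq}]$, has degree less than $p$ in each variable, and satisfies $H(B)=0$. Choose $H$ of least total degree. It is nonconstant, so one of its partial derivatives is a nonzero polynomial. By minimality, this derivative does not vanish at $B$. Write each coefficient of $H$ as a sum of products $c^pa^{pq}$ with $c\in k$ and $a\in L$. Then $H(B)=0$ becomes a relation as in \eqref{generators}, and the resulting element of $U_{pq}$ is
\[
\sum_{b\in B}\frac{\partial H}{\partial X_b}(B)\otimes db\ne0.
\]
This proves the claim.

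There is an $L$-linear form $\theta$ on $L\otimes_k\Omega_{k/\F_p}$ that is nonzero on every $U_q$. This is clear if the chain $(U_q)$ stabilizes. Otherwise, choose $w_q\in U_q\setminus U_{pq}$ for infinitely many $q$. These vectors are linearly independent, so we may require $\theta(w_q)=1$ for all of them.

Now make $R=L[\epsilon]/(\epsilon^2)$ a $k$-algebra by $c\mapsto c+\theta(1\otimes dc)\epsilon$. For each $q$, choose an element \eqref{generators} not killed by $\theta$. Then
\[
\sum_ja_j^q\bigl(c_j+\theta(1\otimes dc_j)\epsilon\bigr)\in k[R^q]
\]
is a nonzero multiple of $\epsilon$. So $\m_k^{[q]}=\m$ for all $q$, and $(0)\ac=\m\ne0$ by Lemma~\ref{easy}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geometric}]
(a) The residue field $L$ is finitely generated over $k$, so it is finite over a purely transcendental extension $k(T)$. For large $q$, the field $k(L^q)$ lies in the separable closure of $k(T)$ in $L$, and so it is separable over $k$. Now apply Theorem~\ref{main}.

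(b) This follows from Corollary~\ref{largest}.

(c) Let $f\in\mathbb C\{x_1,\dots,x_r\}$ vanish at $0$ and have an isolated critical point there, and let $R$ be its Milnor algebra. If $f$ is quasi-homogeneous in suitable coordinates, then $R$ is positively graded, and $(0)\ac=(0)$ by \cite[Theorem~5.8(a)]{DEI}. If not, then $f\ne0$ in $R$ by Saito's theorem \cite{Sai}. Replacing $f$ by a Taylor polynomial of high order shows that $df=0$ in $\Omega_{R/\mathbb C}$. So (b) applies with $\fb=(f)$.
\end{proof}

Finally we consider morphisms that need not be embeddings. Jets do not distinguish a Noetherian local ring from its completion, so the most one can ask for is a formal isomorphism.

\begin{cor}\label{nonembedded}
Let $\Char k=p$, and let $\phi\colon(R,\m,L)\to(T,\m_T)$ be a local homomorphism of local $k$-algebras, with $k(L^q)$ separable over $k$. Let $n\ge1$. If $\phi$ induces an isomorphism of the schemes of local $\ell$-jets for a single $\ell\ge p^{qn-1}$, then $R/\m^{n+1}\to T/\m_T^{n+1}$ is an isomorphism. In particular, if this holds for all $\ell$, then $\phi$ induces an isomorphism of completions.
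\end{cor}

\begin{proof}
The induced map of rings of local arcs is bijective in degrees at most $\ell$. Degree zero shows that $T$ has residue field $L$. Degree one shows that $L\otimes_T\Omega_{T/R}=0$. Since $T/\m T$ is an $L$-algebra with residue field $L$, this says that $\m_T=\m T+\m_T^2=\phi(\m)+\m_T^2$. It follows that $\m_T^a=\phi(\m^a)+\m_T^b$ for all $0\le a\le b$. The case $a=0$ gives surjectivity.

Suppose that $\phi(f)\in\m_T^{n+1}$. Since $\ell\ge n$, we can choose $g\in\m^{n+1}$ with $\phi(f-g)\in\m_T^{\ell+1}$. Then $\phi(f-g)$ lies in the $\ell$-jet closure of zero in $T$. By injectivity in degrees at most $\ell$, we get $f-g\in(0)\jc\ell$. Theorem~\ref{charp} now gives $f\in\m^{n+1}$.
\end{proof}

\section{Further questions}\label{questions}

\begin{rem}
The formulas for $\fa\ac$ are exact, but we do not know how far the bounds on $\ell$ are from optimal. The bound in Theorem~\ref{charp} must depend on $p$. Indeed, over $\F_p$ the computations of Example~\ref{milnor} show that $f\in(f_x,f_y)\jc{(p-1)}$, while $f\notin(f_x,f_y)+\m^6$. For fixed $p$ and $L=k$, can $p^{n-1}$ be replaced by a polynomial in $n$? Can the doubly exponential bound in Theorem~\ref{charzero} be replaced by a polynomial in $i$?
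\end{rem}

\begin{rem}
Let $R$ be Artinian with residue field $k$. The map $f\mapsto\sum_{i\le\ell}D_if$ is a homomorphism from $R$ to the finite-dimensional graded algebra $A/A_{>\ell}$, and its kernel is $(0)\jc\ell$. Combining this with \cite[Theorem~5.8(a)]{DEI}, we see that $R$ is a subalgebra of a finite-dimensional positively graded local $k$-algebra if and only if $(0)\ac=(0)$. So in characteristic $p$ such an embedding always exists, and in characteristic zero Corollary~\ref{largest} gives the only obstruction. How small can the graded algebra be taken?
\end{rem}

\begin{rem}
In characteristic zero the arc closure is a nontrivial operation even on ideals of regular local rings, a possibility raised at the end of \cite{DEI}. When $R/\fa$ is Artinian, the chain $(\fh_i)$ stabilizes and computes it in finitely many steps. For $R$ essentially of finite type over $k$ and $\fa$ arbitrary, we do not know a finite procedure. It would also be interesting to describe the arc closure of a Jacobian ideal, which always contains the Tjurina ideal of an isolated singularity, in terms of known invariants.
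\end{rem}

\end{document}
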